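\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[a4paper,left=3.1cm,right=3.1cm,top=3cm,bottom=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{teor}{Theorem}
\renewcommand{\theteor}{\Alph{teor}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sfe}{\mathbb{S}^{n-1}}
\newcommand{\sfed}{\mathbb{S}^{1}}
\newcommand{\vb}{\overline{v}}
\DeclareMathOperator{\Val}{\mathbf{Val}}
\DeclareMathOperator{\MVal}{\mathbf{MVal}}
\DeclareMathOperator{\MAdd}{\mathbf{MAdd}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Gr}{Gr}
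\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\st}{st}

\title[Minkowski valuations under an upper volume constraint]{Minkowski additive operators and valuations\\ under an upper volume constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all continuous and translation invariant Minkowski valuations $\Phi:\K^n\to\K^n$ that satisfy a Rogers--Shephard type inequality $V_n(\Phi K)\le C\,V_n(K)$. No monotonicity, equivariance, symmetry or lower volume bound is assumed. If $n\ge3$ and some image has interior points, then, up to translations, $\Phi K$ is either a fixed linear image of $aK+b(-K)$ or a cylinder $L+V_n(K)S$. For Minkowski additive operators it suffices to assume that bodies of volume zero have images of volume zero. In the plane there are two infinite-dimensional families of additive operators, which we describe explicitly.
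\end{abstract}

\maketitle

\section{Introduction}

Let $\K^n$, $n\ge2$, be the family of convex bodies (non-empty compact convex sets) in $\R^n$, with the Hausdorff metric. An operator $\Phi:\K^n\to\K^n$ is \emph{Minkowski additive} if $\Phi(K+L)=\Phi K+\Phi L$ for all $K,L\in\K^n$. It is a \emph{Minkowski valuation} if
\[
\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L\quad\text{whenever }K,L,K\cup L\in\K^n .
\]
We write $\MVal$ for the class of continuous and translation invariant Minkowski valuations. Its Minkowski additive members, which are exactly the $1$-homogeneous ones, form the class $\MAdd$.

A basic element of $\MAdd$ is the difference body operator $DK=K+(-K)$. The inequalities of Brunn--Minkowski and of Rogers and Shephard \cite{RS} give
\begin{equation}\label{RS}
2^nV_n(K)\le V_n(DK)\le\binom{2n}{n}V_n(K),\qquad K\in\K^n,
\end{equation}
where $V_n$ is the volume. Abardia-Ev\'equoz, Colesanti and Saor\'in G\'omez \cite{ACS1,ACS2} asked which other operators obey inequalities of this kind. We keep their names for the two conditions below.

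\begin{definition}
An operator $\Phi:\K^n\to\K^n$ satisfies \emph{(UVC)} if there is $C>0$ with $V_n(\Phi K)\le C\,V_n(K)$ for all $K\in\K^n$. It satisfies \emph{(VC)} if, in addition, there is $c>0$ with $V_n(\Phi K)\ge c\,V_n(K)$ for all $K\in\K^n$. We call $\Phi$ \emph{non-degenerate} if $V_n(\Phi K)>0$ for at least one $K$.
\end{definition}

They classified the additive operators with (VC) under either of two further hypotheses. Here $\st(K)$ is the Steiner point of $K$.

\begin{teor}[\cite{ACS1}]\label{A}
Let $\Phi\in\MAdd$ satisfy (VC).
\begin{enumerate}[\upshape(i)]
\item If $\Phi$ is monotonic, then $\Phi K=gDK$ for some $g\in\GL(n)$.
\item If $n\ge3$ and $\Phi$ commutes with $\SO(n)$, then $\Phi K=a(K-\st(K))+b(-K+\st(K))$ for some $a,b\ge0$ with $a+b>0$.
\end{enumerate}
\end{teor}

For even operators with $o$-symmetric images they also obtained an integral representation on generalized zonoids, in terms of a bi-Lipschitz map of the projective space and a positive weight. They showed that in the plane all such data occur, but did not determine which ones occur for $n\ge3$. Our first result removes the additional hypotheses of Theorem~\ref{A}, as well as the lower bound in (VC), and it weakens the upper bound to a qualitative condition.

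\begin{theorem}\label{main}
Let $n\ge3$ and let $\Phi:\K^n\to\K^n$ be continuous, Minkowski additive and non-degenerate. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $V_n(\Phi K)=0$ whenever $V_n(K)=0$;
\item $\Phi$ satisfies (UVC);
\item $\Phi$ satisfies (VC);
\item there are $g\in\GL(n)$, numbers $a,b\ge0$ with $a+b>0$, and a continuous Minkowski additive map $t:\K^n\to\R^n$ such that
\[
\Phi K=g\bigl(aK+b(-K)\bigr)+t(K),\qquad K\in\K^n .
\]
\end{enumerate}
\end{theorem}

The plane is less rigid. We write $K\simeq L$ if $K$ and $L$ are translates, $S_1(K,\cdot)$ for the surface area measure of $K\in\K^2$, and $\vb$ for the image of $v\in\sfed$ under a counterclockwise quarter turn. Integrals of convex bodies are defined through support functions.

\begin{theorem}\label{plane}
Let $\Phi:\K^2\to\K^2$ be continuous, Minkowski additive and non-degenerate. Then $\Phi$ satisfies (UVC) if and only if it has one of the following forms.
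\begin{enumerate}[\upshape(a)]
\item There are $g\in\GL(2)$ and a continuous $\rho:\sfed\to[0,\infty)$ such that
\[
\Phi K\simeq g\Bigl(K+\int_{\sfed}\rho(v)\,[-\vb,\vb]\,dS_1(K,v)\Bigr),\qquad K\in\K^2 .
\]
\item There are $C>0$ and a continuous family $(Z(v))_{v\in\sfed}$ of $o$-symmetric segments, possibly equal to $\{0\}$, such that $V_2(Z(v)+Z(w))\le C|\det(v,w)|$ for all $v,w\in\sfed$ and
\[
\Phi K\simeq\int_{\sfed}Z(v)\,dS_1(K,v),\qquad K\in\K^2 .
\]
\end{enumerate}
The operators in \textup{(a)} satisfy (VC). An operator in \textup{(b)} satisfies (VC) if and only if $Z(v)=\rho(v)\,(B^2\cap\pi(v^\perp))$ with a continuous $\rho:\sfed\to(0,\infty)$ and a bi-Lipschitz bijection $\pi$ of $\Gr(2,1)$.
\end{theorem}

The planar theorem of \cite{ACS1} corresponds to the last assertion with an even function $\rho$. For general Minkowski valuations the strongest result known to us is the following dichotomy.

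\begin{teor}[\cite{ACS2}]\label{B}
If $\Phi\in\MVal$ satisfies (VC), then, up to translations of the images, either $\Phi\in\MAdd$, or $\Phi K=L+V_n(K)S$ with an $(n-1)$-dimensional body $L$ and a segment $S$ such that $\dim(L+S)=n$.
\end{teor}

We show that the dichotomy needs no lower bound. Together with the two theorems above, this gives a complete list in every dimension.

\begin{theorem}\label{val}
Let $n\ge2$. An operator $\Phi\in\MVal$ satisfies (UVC) if and only if one of the following holds, where $p:\K^n\to\R^n$ is a continuous and translation invariant valuation.
\begin{enumerate}[\upshape(i)]
\item All bodies $\Phi K$ are parallel to one fixed hyperplane.
\item $\Phi K=\Psi K+p(K)$, where $\Psi\in\MAdd$ is as in Theorem~\ref{plane} if $n=2$, and
\[
\Psi K=g\bigl(a(K-\st(K))+b(-K+\st(K))\bigr)
\]
with $g\in\GL(n)$, $a,b\ge0$ and $a+b>0$ if $n\ge3$.
\item $\Phi K=L+V_n(K)S+p(K)$, where $\dim L=n-1$, $\dim S=1$ and $\dim(L+S)=n$.
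\end{enumerate}
\end{theorem}

The difference body has been characterized by Ludwig \cite{Lud} through $\SL(n)$-covariance and the valuation property, and by Gardner, Hug and Weil \cite{GHW} through $\GL(n)$-covariance. Abardia and Saor\'in G\'omez \cite{AS} proved that continuous $\GL(n)$-covariant operators with (UVC) have the form $aK+b(-K)$. Our results give characterizations in which no covariance is assumed.

\begin{corollary}\label{cor}
Let $n\ge3$ and let $\Phi\in\MVal$ be non-degenerate and satisfy (UVC).
\begin{enumerate}[\upshape(i)]
\item $\Phi$ satisfies (VC), and the optimal constants $c_\Phi,C_\Phi$ obey
$C_\Phi/c_\Phi\le2^{-n}\binom{2n}{n}$.
Equality holds if and only if there is $g\in\GL(n)$ with $\Phi K\simeq gDK$ for all $K$.
\item If $\Phi\in\MAdd$ has $o$-symmetric images, then $\Phi=gD$ for some $g\in\GL(n)$.
\end{enumerate}
\end{corollary}

Schneider \cite{Sch74} proved that a volume preserving Minkowski additive operator is, up to translations of the images, a linear map. His theorem needs no continuity. In our setting continuity cannot be omitted, and neither can translation invariance in Theorem~\ref{val}; see Section~\ref{sec:last}.

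The idea of studying the map that $\Phi$ induces on subspaces comes from \cite{ACS1}, and that of expanding the images of zonotopes from \cite{ACS2}. Projection covariance, which appears as an intermediate step, is a central notion in \cite{GHW}. The proofs do not use Theorems~\ref{A} and~\ref{B}. Their common tool is the observation that a smooth body is a summand of a sum of lower-dimensional balls, whose positions can be chosen with much freedom.

Section~\ref{sec:prel} collects the results we quote, and Section~\ref{sec:pos} develops the tool just mentioned. In Section~\ref{sec:grass} we show that the induced map on subspaces is controlled by a linear map. Theorems~\ref{main}, \ref{plane} and~\ref{val} are proved in Sections~\ref{sec:proj}, \ref{sec:plane} and~\ref{sec:val}. Section~\ref{sec:last} contains the proof of Corollary~\ref{cor} and the examples.

\section{Preliminaries}\label{sec:prel}

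\subsection{Notation}
We denote by $B^n$ and $\sfe$ the unit ball and sphere, and by $\Gr(n,k)$ the Grassmannian of $k$-dimensional subspaces of $\R^n$. Elements of $\Gr(n,1)$ and $\Gr(n,2)$ are called \emph{lines} and \emph{planes}. For a subspace $E$ we put $B_E=B^n\cap E$. We write $\K(E)$ for the set of convex bodies in $E$, and $K|E$ for the orthogonal projection of $K$ onto $E$. The subspace parallel to the affine hull of $K$ is $\lin K$.

\subsection{Convex bodies}
The facts in this subsection can be found in \cite{Sch}. Let $h(K,\cdot)$ be the support function of $K$. Then $K\simeq L$ if and only if $h(K,\cdot)-h(L,\cdot)$ is linear, and $K$ is a summand of $L$ if and only if $h(L,\cdot)-h(K,\cdot)$ is convex. The Steiner point is continuous and Minkowski additive, and $\st(K)\in K$.

We call $K$ \emph{smooth} if $h(K,\cdot)$ is of class $C^\infty$ on $\R^n\setminus\{0\}$. If $\chi_\varepsilon$ is a smooth probability density on $\SO(n)$ supported in the $\varepsilon$-neighbourhood of the identity, then
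\begin{equation}\label{smooth}
h(K_\varepsilon,x)=\int_{\SO(n)}h(K,\vartheta x)\,\chi_\varepsilon(\vartheta)\,d\vartheta
\end{equation}
defines smooth bodies $K_\varepsilon$ that converge to $K$ as $\varepsilon\to0$.

In the plane, $K\mapsto S_1(K,\cdot)$ is Minkowski additive and weakly continuous. It induces a bijection between translation classes of convex bodies and finite Borel measures on $\sfed$ with barycentre $0$. Polygons, among which we count segments and points, correspond to finitely supported measures. Every polygon is a Minkowski sum of triangles and segments. For a continuous family of segments $Z(v)$,
\begin{equation}\label{area}
V_2\Bigl(\int Z(v)\,dS_1(K,v)\Bigr)=\frac12\iint V_2(Z(v)+Z(w))\,dS_1(K,v)\,dS_1(K,w).
\end{equation}
In particular, since $\int[-\vb,\vb]\,dS_1(K,v)=2DK$,
\begin{equation}\label{areaD}
\iint|\det(v,w)|\,dS_1(K,v)\,dS_1(K,w)=2V_2(DK).
\end{equation}

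\subsection{Translation invariant valuations}
Let $\Val$ be the space of continuous and translation invariant real-valued valuations on $\K^n$. We use the following results of Hadwiger, McMullen \cite{McM} and Klain \cite{Kla}; see \cite[Sections 6.3 and 6.4]{Sch}.

\begin{theorem}\label{valfacts}
Let $\mu\in\Val$.
\begin{enumerate}[\upshape(i)]
\item $\mu=\mu_0+\dots+\mu_n$, where $\mu_j\in\Val$ is $j$-homogeneous and vanishes on bodies of dimension less than $j$. The component $\mu_1$ is Minkowski additive.
\item $\mu(\lambda_1K_1+\dots+\lambda_mK_m)$ is a polynomial in $\lambda_1,\dots,\lambda_m\ge0$, of degree at most $\dim K_i$ in $\lambda_i$.
\item There is a continuous function $\Kl_{\mu_j}$ on $\Gr(n,j)$ with $\mu_j=\Kl_{\mu_j}(E)\,V_j$ on $\K(E)$, where $V_j$ is the $j$-dimensional volume. If $\mu_j$ is even and $\Kl_{\mu_j}=0$, then $\mu_j=0$.
\end{enumerate}
\end{theorem}

\subsection{Additive operators}
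A continuous Minkowski additive operator $\Phi$ satisfies $\Phi(\lambda K)=\lambda\Phi K$ for $\lambda\ge0$, first for rational $\lambda$ and then by continuity. It maps points to points, because $\Phi\{x\}+\Phi\{-x\}=\{0\}$. Hence $K\simeq L$ implies $\Phi K\simeq\Phi L$.

\subsection{Grassmannians}
We need a local form of the fundamental theorem of projective geometry.

\begin{theorem}[Shiffman \cite{Shi}]\label{shiffman}
Let $n\ge3$, let $U\subset\Gr(n,1)$ be open, connected and non-empty, and let $\pi:U\to\Gr(n,1)$ be continuous and injective. Suppose that, for every plane $E$, the images of the lines of $U$ contained in $E$ lie in a common plane. Then there is $g\in\GL(n)$ with $\pi(\ell)=g\ell$ for all $\ell\in U$.
\end{theorem}

\section{Sums of balls and positive functionals}\label{sec:pos}

\begin{lemma}\label{hessian}
Let $f:\R^n\to\R$ be positively $1$-homogeneous and of class $C^2$ on $\R^n\setminus\{0\}$. Let $E_1,\dots,E_m$ be subspaces such that
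\begin{equation}\label{spanning}
\sum_{i\,:\,E_i\not\subset x^\perp}(E_i\cap x^\perp)=x^\perp
\end{equation}
for every $x\in\sfe$ in the support of $f$. If $R>0$ is large and $M=R(B_{E_1}+\dots+B_{E_m})$, then $h(M,\cdot)+f$ and $h(M,\cdot)-f$ are support functions.
\end{lemma}

\begin{proof}
If $E\not\subset x^\perp$, the function $h(B_E,y)=\|y|E\|$ is smooth near $x$. Its Hessian at $x$ is a positive multiple of the orthogonal projection onto $E\cap x^\perp$.

Fix $x\in\sfe$ in the support of $f$, and let $G$ be the sum of those $h(B_{E_i},\cdot)$ with $E_i\not\subset x^\perp$. By \eqref{spanning}, the Hessian of $G$ at $x$ is positive definite on $x^\perp$. So for large $R$ and all $y$ near $x$, the Hessians of $RG\pm f$ at $y$ are positive definite on $y^\perp$. They annihilate $y$, by homogeneity. Thus $RG\pm f$ are convex near $x$, and so are $h(M,\cdot)\pm f$, since the remaining terms are convex.

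By compactness one $R$ serves for all such $x$. Outside the support of $f$ local convexity is clear. Hence $h(M,\cdot)\pm f$ are locally convex on $\R^n\setminus\{0\}$. They are therefore convex on every segment that avoids $0$, and by continuity on $\R^n$.
\end{proof}

By a \emph{positive functional} we mean a continuous Minkowski additive map $\varphi:\K^n\to[0,\infty)$. Such a map is $1$-homogeneous and vanishes on points. If it vanishes on a body, it vanishes on all summands of that body.

\begin{lemma}\label{positive}
Let $\varphi$ be a positive functional.
\begin{enumerate}[\upshape(i)]
\item For a subspace $E$, the following are equivalent: $\varphi(B_\ell)=0$ for all lines $\ell\subset E$; $\varphi(B_E)=0$; $\varphi=0$ on $\K(E)$.
\item Let $n\ge3$. If $\varphi(B_E)=0$ for all $E$ in a non-empty open set $\mathcal O\subset\Gr(n,2)$, then $\varphi=0$.
\end{enumerate}
\end{lemma}

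\begin{proof}
(i) We may assume $\dim E\ge2$. The ball $B_E$ is a limit of sums of segments in $E$, so the first condition implies the second. By Lemma~\ref{hessian}, applied in the space $E$, every body that is smooth relative to $E$ is a summand of a multiple of $B_E$. These bodies are dense in $\K(E)$, so the second condition implies the third. The third obviously implies the first.

(ii) Let $x\in\sfe$. Choose a plane in $\mathcal O$ not contained in $x^\perp$, and write it as $\spa\{p,q\}$ with $q\in x^\perp$. Take a basis $q_1,\dots,q_{n-1}$ of $x^\perp$ so close to $q$ that all planes $\spa\{p,q_i\}$ belong to $\mathcal O$. These planes satisfy \eqref{spanning} at $x$, and hence at all points near $x$. By compactness, finitely many planes $E_i\in\mathcal O$ satisfy \eqref{spanning} on all of $\sfe$. Lemma~\ref{hessian} with $f=h(B^n,\cdot)$ shows that $B^n$ is a summand of $R\sum B_{E_i}$. Thus $\varphi(B^n)=0$, and (i) gives $\varphi=0$.
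\end{proof}

\section{The action on Grassmannians}\label{sec:grass}

Let $\Phi:\K^n\to\K^n$ be continuous, Minkowski additive and non-degenerate. For a subspace $E$ put
\[
\pi(E)=\lin\Phi(B_E).
\]
For $z\in\R^n$, the positive functional $K\mapsto h(D(\Phi K),z)$ vanishes at $K$ exactly when $\lin\Phi K\subset z^\perp$. Lemma~\ref{positive}(i) therefore yields
\begin{equation}\label{pi}
\lin\Phi K\subset\pi(E)\ \text{ for }K\in\K(E),\qquad
\pi(E)=\sum_{\ell\subset E}\pi(\ell),\qquad \pi(\R^n)=\R^n,
\end{equation}
where $\ell$ runs through lines.

\begin{proposition}\label{linear}
Let $n\ge3$ and assume that $V_n(\Phi K)=0$ whenever $V_n(K)=0$. Then there is $g\in\GL(n)$ such that $\lin\Phi K\subset g(\lin K)$ for all $K\in\K^n$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\dim\pi(E)\le\dim E$.} Suppose that $\dim\pi(E)>k=\dim E$. By \eqref{pi} we can choose $r\le n-k-1$ lines such that $\pi(E)+\pi(\ell_1)+\dots+\pi(\ell_r)=\R^n$. Then $B_E+B_{\ell_1}+\dots+B_{\ell_r}$ has volume zero and its image does not, a contradiction.

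Let $\Omega$ be the set of lines $\ell$ with $\pi(\ell)\ne\{0\}$. It is non-empty, and by continuity of $\Phi$ it is open and $\pi:\Omega\to\Gr(n,1)$ is continuous. Step~1 and \eqref{pi} have the following consequence. If $\ell_1,\dots,\ell_k\in\Omega$ have independent images, then they are independent and
\begin{equation}\label{sum}
\pi(\ell_1+\dots+\ell_k)=\pi(\ell_1)+\dots+\pi(\ell_k).
\end{equation}

\emph{Step 2: $\pi$ is injective on $\Omega$.} Suppose that $\pi(\ell_1)=\pi(\ell')$ for distinct $\ell_1,\ell'\in\Omega$. Choose $\ell_2,\dots,\ell_n\in\Omega$ so that $\pi(\ell_1),\dots,\pi(\ell_n)$ are independent. Since $\ell'\neq\ell_1$, after renumbering $\ell_2,\dots,\ell_n$ we may assume that $\ell'$ is not contained in $H=\ell_1+\dots+\ell_{n-1}$. Put $H'=\ell'+\ell_2+\dots+\ell_{n-1}$. By \eqref{sum}, $H$ and $H'$ are distinct hyperplanes, and $W=\pi(H)=\pi(H')$ is a hyperplane. Note that $\ell_1\not\subset H'$ and, as $n\ge3$, that $\ell_2\subset H\cap H'$.

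Take a line $m\subset H'$, $m\not\subset H$, so close to $\ell_2$ that $m\in\Omega$ and $\pi(m)\ne\pi(\ell_1)$. The plane $E_0=\ell_1+m$ meets $H$ in $\ell_1$ and $H'$ in $m$. Hence every plane $E$ near $E_0$ meets $H$ in a line near $\ell_1$ and $H'$ in a line near $m$. These two lines belong to $\Omega$, and their images are distinct and lie in $W$. By \eqref{sum}, $\pi(E)\subset W$. Thus, for a normal vector $z$ of $W$, the positive functional $K\mapsto h(D(\Phi K),z)$ vanishes on $B_E$ for an open set of planes $E$. By Lemma~\ref{positive}(ii) it vanishes identically, which contradicts non-degeneracy.

\emph{Step 3.} Let $U\subset\Omega$ be open, connected and non-empty. By \eqref{pi} and Steps~1 and~2, Theorem~\ref{shiffman} applies, and there is $g\in\GL(n)$ with $\pi(\ell)=g\ell$ on $U$. A plane $E$ that contains a line of $U$ contains two such lines, so $\pi(E)=gE$ by \eqref{sum}. Since $n\ge3$, every line $\ell$ is the intersection of two such planes. Hence $\pi(\ell)\subset g\ell$ for all lines $\ell$, and \eqref{pi} completes the proof.
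\end{proof}

\section{The case $n\ge3$}\label{sec:proj}

We next show that an operator which respects subspaces also respects projections.

\begin{proposition}\label{projection}
Let $n\ge3$ and let $\Phi:\K^n\to\K^n$ be continuous and Minkowski additive, with $\lin\Phi K\subset\lin K$ for all $K$. Then
\begin{equation}\label{cov}
(\Phi K)|P\simeq\Phi(K|P),\qquad K\in\K^n,\ P\in\Gr(n,2).
\end{equation}
\end{proposition}

\begin{proof}
Fix $P$. We prove in three steps that $K|P=L|P$ implies $(\Phi K)|P\simeq(\Phi L)|P$. The choice $L=K|P$ then gives \eqref{cov}, because $\Phi(K|P)$ is parallel to $P$.

\emph{Step 1.} Assume that $K$ and $L$ are smooth and that $f=h(K,\cdot)-h(L,\cdot)$ vanishes in a neighbourhood of $P\cap\sfe$. Let $v_1,v_2$ be any basis of $P$. For $x\notin P$, neither $v_i^\perp$ is contained in $x^\perp$, and
\[
(v_1^\perp\cap x^\perp)+(v_2^\perp\cap x^\perp)=\bigl(\spa\{v_1,x\}\cap\spa\{v_2,x\}\bigr)^\perp=x^\perp .
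\]
By Lemma~\ref{hessian} there are $M=R(B_{v_1^\perp}+B_{v_2^\perp})$ and bodies $M_\pm$ with $h(M_\pm,\cdot)=h(M,\cdot)\pm f$. Hence
\begin{equation}\label{Mpm}
\Phi M_++\Phi M_-=2\Phi M,\qquad \Phi K+\Phi M=\Phi L+\Phi M_+ .
\end{equation}
The body $\Phi(B_{v_i^\perp})$ is parallel to $v_i^\perp$. Its support function is therefore linear on each of the two half-planes of $P$ bounded by $\R v_i$. So $h(\Phi M,\cdot)$ is linear on each of the four sectors into which $\R v_1$ and $\R v_2$ divide $P$.

Two convex functions whose sum is linear on a sector are both affine there. By the first equation in \eqref{Mpm}, $h(\Phi M_+,\cdot)$ is thus linear on the four sectors. By the second, so is $F=h(\Phi K,\cdot)-h(\Phi L,\cdot)$. The function $F$ does not depend on the basis $v_1,v_2$, and every non-zero point of $P$ is interior to a sector for some basis. Hence $F$ is locally linear on the connected set $P\setminus\{0\}$, and so it is linear on $P$. This means $(\Phi K)|P\simeq(\Phi L)|P$.

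\emph{Step 2.} Assume only that $h(K,\cdot)=h(L,\cdot)$ in a neighbourhood of $P\cap\sfe$. For small $\varepsilon$, Step~1 applies to the bodies $K_\varepsilon,L_\varepsilon$ of \eqref{smooth}. Letting $\varepsilon\to0$ we obtain the same conclusion.

\emph{Step 3.} Let $K|P=L|P$. For $\varepsilon>0$, the bodies $\conv(K\cup(L+\varepsilon B^n))$ and $L+\varepsilon B^n$ have the same support function near $P\cap\sfe$. Applying Step~2 and letting $\varepsilon\to0$ we get $\Phi(\conv(K\cup L))|P\simeq(\Phi L)|P$. The left-hand side is symmetric in $K$ and $L$, so $(\Phi K)|P\simeq(\Phi L)|P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (iv), with $a+b=1$ after rescaling $g$, and put $K'=aK+b(-K)$. Since $DK'=DK$, the Brunn--Minkowski inequality and \eqref{RS} give
\begin{equation}\label{chain}
V_n(K)\le V_n(K')\le2^{-n}V_n(DK)\le2^{-n}\binom{2n}{n}V_n(K).
\end{equation}
This proves (iii). The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are trivial.

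Assume (i). By Proposition~\ref{linear} we may replace $\Phi$ by $g^{-1}\Phi$ and suppose that $\lin\Phi K\subset\lin K$ for all $K$. Then \eqref{cov} holds.

\emph{Segments.} For each line $\ell$ there is $\lambda(\ell)\ge0$ such that $\Phi S\simeq\lambda(\ell)S$ for all segments $S$ parallel to $\ell$. Let $\ell,\ell'$ be non-orthogonal lines, and let $m$ be a line orthogonal to both. The projection of $\ell$ onto the plane $\ell'+m$ is $\ell'$, so $\lambda(\ell)=\lambda(\ell')$ by \eqref{cov}. Hence $\lambda$ is a constant.

\emph{Widths.} Let $u,u_1,u_2$ be orthonormal and $P_i=\spa\{u,u_i\}$. By \eqref{cov}, the width of $\Phi K$ in direction $u$ does not change if $K$ is replaced by $K|P_1$, and then by $(K|P_1)|P_2$. The last body is the segment $K|\R u$. Therefore
\begin{equation}\label{width}
D(\Phi K)=\lambda DK,\qquad K\in\K^n,
\end{equation}
and $\lambda>0$ by non-degeneracy.

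\emph{Triangles.} Let $T$ be a two-dimensional triangle. Working in the plane $\lin T$, write $S_1(T,\cdot)=\sum_{i=1}^3l_i\delta_{v_i}$. By \eqref{width},
\[
S_1(\Phi T,\cdot)=\sum_{i=1}^3l_i(a_i\delta_{v_i}+b_i\delta_{-v_i}),\qquad a_i,b_i\ge0,\quad a_i+b_i=\lambda .
\]
This measure has barycentre $0$, so $\sum(a_i-b_i)l_iv_i=0$. Every linear relation among the $v_i$ is a multiple of $\sum l_iv_i=0$. Hence $a_i$ and $b_i$ do not depend on $i$, that is,
\[
\Phi T\simeq a(T)\,T+(\lambda-a(T))(-T)
\]
for a unique $a(T)\in[0,\lambda]$. By \eqref{cov}, $a(T)=a(T|P)$ whenever $T|P$ is two-dimensional.

Given $T$, choose an orthonormal basis $e_1,\dots,e_n$ such that the projections of $T$ onto the three planes $\spa\{e_i,e_j\}$, $1\le i<j\le3$, are two-dimensional. This remains true when the vertices of $T$ are moved slightly. Any such move can be made in $n$ steps, the $k$th of which changes only the $k$th coordinates of the vertices. Each step leaves one of the three projections unchanged, and therefore leaves $a(T)$ unchanged. So $a(T)$ is locally constant. The space of two-dimensional triangles in $\R^n$ is connected, so $a(T)$ is a constant $a$. Put $b=\lambda-a$.

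\emph{General bodies.} The relation $\Phi K\simeq aK+b(-K)$ now holds for segments and triangles. It follows for polygons by additivity, and for all bodies of dimension at most two by continuity. For arbitrary $K$, \eqref{cov} then shows that $h(\Phi K,\cdot)-h(aK+b(-K),\cdot)$ is linear on every plane. It is thus a linear function $\langle t(K),\cdot\rangle$, and $t$ is clearly continuous and Minkowski additive.
\end{proof}

\section{The planar case}\label{sec:plane}

\begin{proposition}\label{planerep}
Let $\Phi:\K^2\to\K^2$ be continuous, Minkowski additive and non-degenerate, and assume that it maps segments to segments or points. Then there are $g\in\GL(2)\cup\{0\}$ and a continuous family of $o$-symmetric segments $Z(v)\subset\pi(v^\perp)$, possibly equal to $\{0\}$, such that
\begin{equation}\label{rep}
\Phi K\simeq gK+\int_{\sfed}Z(v)\,dS_1(K,v),\qquad K\in\K^2 .
\end{equation}
If $g\ne0$, then $\pi(v^\perp)=\R g\vb$ for all $v\in\sfed$.
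\end{proposition}

\begin{proof}
A polygon $P$ is a summand of $DP$, which is a sum of segments parallel to the edges of $P$. Hence $\Phi P$ is a polygon, and $S_1(\Phi P,\{w\})=0$ unless $P$ has an edge whose normal lies in the set
\[
N_w=\{v\in\sfed:\pi(v^\perp)=w^\perp\}=-N_w .
\]

Let $\mathcal M$ be the space of finitely supported signed measures on $\sfed$ with barycentre $0$. Any $\mu\in\mathcal M$ becomes non-negative after adding a non-negative even measure supported in $\pm\operatorname{supp}\mu$. So for fixed $w\in\sfed$, the additive map $S_1(P,\cdot)\mapsto S_1(\Phi P,\{w\})$ extends to a linear functional $\Lambda_w$ on $\mathcal M$, which vanishes on measures supported outside $N_w$.

By \eqref{pi} and continuity, the set of $v$ with $\pi(v^\perp)\not\subset w^\perp$ is non-empty and open. Hence there are independent $v_1,v_2\in\sfed\setminus N_w$. For $v=\xi_1v_1+\xi_2v_2\in\sfed$ put
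\[
f_w(v)=\Lambda_w(\delta_v-\xi_1\delta_{v_1}-\xi_2\delta_{v_2}).
\]
Then $\Lambda_w(\mu)=\int f_w\,d\mu$ on $\mathcal M$, and $f_w=0$ outside $N_w$. Moreover $f_w\ge0$. Indeed, the measure in the definition of $f_w(v)$ becomes non-negative after adding an even measure supported in $\{\pm v_1,\pm v_2\}$, and this does not change the value of $\Lambda_w$.

For fixed $v$, the measure $\nu_v=\sum_wf_w(v)\delta_w$ is zero if $\pi(v^\perp)=\{0\}$. Otherwise it is non-negative and supported on the two unit normals of $\pi(v^\perp)$. For every polygon,
\begin{equation}\label{kernel}
S_1(\Phi P,\cdot)=\int\nu_v\,dS_1(P,v).
\end{equation}
Taking barycentres, we see that the map $v\mapsto\int w\,d\nu_v(w)$ has integral zero against every element of $\mathcal M$. It is therefore the restriction of a linear map $A:\R^2\to\R^2$. Consequently
\begin{equation}\label{nu}
\nu_v=\|Av\|\,\delta_{Av/\|Av\|}+S_1(Z(v),\cdot)
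\end{equation}
with an $o$-symmetric segment $Z(v)\subset\pi(v^\perp)$; the first term is omitted if $Av=0$. If $Av\ne0$, then $\pi(v^\perp)=(Av)^\perp$.

If $A$ had rank one, then $\pi(v^\perp)$ would be one fixed line for a dense set of $v$. By continuity it would be contained in that line for all $v$, contrary to \eqref{pi}. If $A=0$, put $g=0$. If $A$ is invertible, put $g=\operatorname{sign}(\det A)\,JAJ^{-1}$, where $Jv=\vb$. An edge of $P$ with outer normal $v$ and length $l$, oriented counterclockwise, is the vector $lJv$. The corresponding counterclockwise edge of $gP$ is $lJAv$, which has outer normal $Av/\|Av\|$ and length $l\|Av\|$. Also $\pi(v^\perp)=\R JAv=\R g\vb$. In both cases \eqref{kernel} and \eqref{nu} give \eqref{rep} for polygons.

It remains to show that $Z$ is continuous, since \eqref{rep} then extends to $\K^2$ by approximation. For $v=(\xi_1,\xi_2)\in\sfed$, let $T_v$ be the possibly degenerate right triangle with Steiner point $0$ and
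\[
S_1(T_v,\cdot)=\delta_v+\sum_{i=1}^2(\xi_i^+\delta_{-e_i}+\xi_i^-\delta_{e_i}),\qquad\xi^\pm=\max\{\pm\xi,0\}.
\]
It depends continuously on $v$, and
\[
\Phi T_v\simeq gT_v+Z(v)+\sum_{i=1}^2\bigl(\xi_i^+Z(-e_i)+\xi_i^-Z(e_i)\bigr).
\]
Taking widths shows that $h(Z(v),u)$ is continuous in $v$ for every $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
For $v,w\in\sfed$, let $Q_{v,w}$ be a parallelogram with surface area measure $\delta_v+\delta_{-v}+\delta_w+\delta_{-w}$. Its area is $|\det(v,w)|$.

Assume (UVC). Then Proposition~\ref{planerep} applies. If $g\ne0$, we have $Z(v)=\rho(v)\,g[-\vb,\vb]$ with a continuous $\rho\ge0$, which is (a). If $g=0$, then $\Phi Q_{v,w}$ contains a translate of $Z(v)+Z(w)$, and (b) follows.

Conversely, in case (a) a translate of $g^{-1}\Phi K$ lies between $K$ and $K+2(\max\rho)DK$, so (VC) follows from \eqref{RS}. In case (b), (UVC) follows from \eqref{area}, \eqref{areaD} and \eqref{RS}. The same formulas give (VC) when $Z$ has the form in the last assertion of the theorem, because then $V_2(Z(v)+Z(w))$ lies between two positive multiples of $|\det(v,w)|$.

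Finally, let an operator as in (b) satisfy (VC) with constants $c,C$. Since $V_2(Z(v)+Z(-v))=0$, the body $Y(v)=Z(v)+Z(-v)$ has dimension at most one. Applying (VC) to $Q_{v,w}$ gives
\begin{equation}\label{Y}
c|\det(v,w)|\le V_2(Y(v)+Y(w))\le C|\det(v,w)| .
\end{equation}
Thus $Y(v)$ is a segment of positive length, and its length is continuous in $v$. By \eqref{Y}, its direction $\pi(v^\perp)$ defines a bi-Lipschitz map of $\Gr(2,1)$ into itself. This map is onto, since $\Gr(2,1)$ is a circle.

Write $Z(v)=\theta(v)Y(v)$, with $\theta:\sfed\to[0,1]$ continuous. We must show that $\theta>0$. Suppose $\theta(v_0)=0$. For $v_1\ne v_0$ close to $v_0$, take a triangle $T$ with outer normals $v_0$, $v_1$, $v_2=-(v_0+v_1)/\|v_0+v_1\|$ and corresponding edge lengths $l_0,l_1,l_2$. Then $\Phi T\simeq l_1Z(v_1)+l_2Z(v_2)$, and by \eqref{Y}
\[
V_2(\Phi T)\le C\,\theta(v_1)\,l_1l_2|\det(v_1,v_2)|=2C\,\theta(v_1)\,V_2(T).
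\]
As $v_1\to v_0$, this contradicts the lower bound in (VC).
\end{proof}

\section{Minkowski valuations}\label{sec:val}

Let $\Phi\in\MVal$. The map $p(K)=\st(\Phi K)$ is a continuous and translation invariant valuation. After subtracting it, we may assume throughout this section that $\st(\Phi K)=0$ for all $K$. Then $0\in\Phi K$, so for each $z\in\R^n$ the valuation $\Phi_z=h(\Phi(\cdot),z)\in\Val$ is non-negative. Denote its homogeneous components by $\Phi_{z,j}$.

Let $E\in\Gr(n,j)$, $0\le j\le n$, and let $Q$ be a unit cube in $E$. By Theorem~\ref{valfacts}, the bodies $\lambda^{-j}\Phi(\lambda Q)$ converge, as $\lambda\to\infty$, to a convex body $M(E)$ with
\[
h(M(E),z)=\Kl_{\Phi_{z,j}}(E).
\]
This body contains $0$ and depends continuously on $E$. Part (i) of the next lemma is essentially known, see \cite{PS,ACS2}.

\begin{lemma}\label{klainbody}
\begin{enumerate}[\upshape(i)]
\item Let $I_1,\dots,I_m$ be segments, and $I_\sigma=\sum_{i\in\sigma}I_i$ for $\sigma\subset\{1,\dots,m\}$. Then
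\[
\Phi(I_1+\dots+I_m)=\sum_{\sigma\,:\,\dim I_\sigma=|\sigma|}V_{|\sigma|}(I_\sigma)\,M(\lin I_\sigma).
\]
\item If $M(E)\subset z^\perp$ for all $E\in\Gr(n,j)$, then $\Phi_{z,j}(K)+\Phi_{z,j}(-K)=0$ for all $K$.
\item If $M(E)\subset z^\perp$ for all $E$ with $\dim E\ne d$, then $\Phi_z$ is $d$-homogeneous. If this inclusion holds for all $E$, then $\Phi_z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $\Phi_{z,j}(\sum\lambda_iI_i)$ is $j$-homogeneous and has degree at most one in each variable. For $|\sigma|=j$, the coefficient of $\prod_{i\in\sigma}\lambda_i$ is therefore $\Phi_{z,j}(I_\sigma)$. This equals $V_j(I_\sigma)\,h(M(\lin I_\sigma),z)$ if $\dim I_\sigma=j$, and $0$ otherwise.

(ii) The sum is an even $j$-homogeneous valuation with zero Klain function.

(iii) By (ii), $\Phi_z(K)+\Phi_z(-K)$ is $d$-homogeneous, and in the second case it is zero. Hence
\[
0\le\Phi_z(\lambda K)\le\lambda^d\bigl(\Phi_z(K)+\Phi_z(-K)\bigr),\qquad\lambda>0 .
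\]
Since $\Phi_z(\lambda K)$ is a polynomial in $\lambda$, both claims follow.
\end{proof}

If the bodies $M(E)$ all lie in a hyperplane $z^\perp$, then $\Phi_{\pm z}=0$ and $\Phi K\subset z^\perp$ for all $K$. This is case (i) of Theorem~\ref{val}. From now on we assume that the bodies $M(E)$ span $\R^n$ and that $\Phi$ satisfies (UVC). By a \emph{pair} $(E,y)$ we mean a subspace $E$ together with a vector $y\in M(E)\setminus\{0\}$.

\begin{lemma}\label{direct}
If $(E_1,y_1),\dots,(E_n,y_n)$ are pairs and $y_1,\dots,y_n$ are linearly independent, then $\R^n=E_1\oplus\dots\oplus E_n$. Moreover, $\Phi$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $d_i=\dim E_i$, let $Q_i$ be a unit cube in $E_i$, and put $K=Q_1+\dots+Q_n$. All terms in Lemma~\ref{klainbody}(i) contain the origin. Hence $\Phi(\lambda K)$ contains $0$ and the points $\lambda^{d_i}y_i$, and
\[
\frac{|\det(y_1,\dots,y_n)|}{n!}\,\lambda^{d_1+\dots+d_n}\le V_n(\Phi(\lambda K))\le C\lambda^nV_n(K),\qquad\lambda>0 .
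\]
This forces $d_1+\dots+d_n=n$ and $V_n(K)>0$.
\end{proof}

Fix pairs $(E_1,y_1),\dots,(E_n,y_n)$ as in the lemma. Put $d_i=\dim E_i$, and let $z_1,\dots,z_n$ be the basis dual to $y_1,\dots,y_n$. Lemma~\ref{direct} has two consequences.
\begin{enumerate}[(A)]
\item If $(E,y)$ and $(E',y')$ are pairs and $y,y'$ are independent, then $E\cap E'=\{0\}$. Indeed, $y,y'$ can be completed to a basis by some of the $y_i$.
\item If $(E,y)$ is a pair and $\langle y,z_i\rangle\ne0$, then $\dim E=d_i$. Indeed, $y$ can replace $y_i$ in the basis.
\end{enumerate}
By (B) and Lemma~\ref{klainbody}(iii), the valuations $\Phi_{\pm z_i}$ are $d_i$-homogeneous.

\begin{lemma}\label{degrees}
Either $d_1=\dots=d_n=1$, or one $d_i$ equals $n$ and the others are $0$.
\end{lemma}

\begin{proof}
Suppose not. As $\sum d_i=n$, we may renumber so that $d_1\ge1$ and $d_2\ge2$. In particular $n\ge3$. Let $F\subset E_1$ be a subspace of dimension $d_1-1$, let $Q$ be a unit cube in $F$, and define
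\[
\varphi(K)=\lim_{\lambda\to\infty}\lambda^{1-d_1}\Phi_{z_1}(K+\lambda Q)\ge0 .
\]
The polynomial $\Phi_{z_1}(sK+\lambda Q)$ in $(s,\lambda)$ is $d_1$-homogeneous and has degree at most $d_1-1$ in $\lambda$. So the limit exists and is the coefficient of $s\lambda^{d_1-1}$. By interpolation, $\varphi$ is a linear combination of the valuations $K\mapsto\Phi_{z_1}(K+jQ)$, $0\le j<d_1$. Thus $\varphi\in\Val$, and $\varphi$ is $1$-homogeneous. By Theorem~\ref{valfacts}(i) it is a positive functional.

For a line $\ell\subset F$ we have $\varphi(B_\ell)=0$, and for $\ell\not\subset F$
\begin{equation}\label{phiseg}
\varphi(B_\ell)=V_{d_1}(B_\ell+Q)\,h(M(\ell+F),z_1).
\end{equation}
Taking $\ell$ with $\ell+F=E_1$ and using $\langle y_1,z_1\rangle=1$, we see that $\varphi\ne0$.

Choose a plane $G\subset E_2$. By both parts of Lemma~\ref{positive}, there are planes $G_k\to G$ and lines $m_k\subset G_k$ with $\varphi(B_{m_k})>0$. We may assume that $m_k$ converges to a line $m\subset E_2$. The subspaces
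\[
E_2^k=m_k+(E_2\cap m^\perp)
\]
have dimension $d_2$ for large $k$ and converge to $E_2$. By continuity of $M$, for some large $k$ there is a pair $(E_2^k,y)$. Since $d_2\ge2$, we have $E_2^k\cap E_2\ne\{0\}$. By (A), $y$ is a multiple of $y_2$, so $\langle y,z_1\rangle=0$.

On the other hand, \eqref{phiseg} provides a pair $(m_k+F,y')$ with $\langle y',z_1\rangle>0$. The vectors $y,y'$ are independent, yet both $E_2^k$ and $m_k+F$ contain $m_k$. This contradicts (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{val}]
The listed operators satisfy (UVC). In case (ii) this follows from Theorems~\ref{main} and~\ref{plane}, and in case (iii) from $V_n(L+V_n(K)S)=V_n(K)V_n(L+S)$. For the converse it remains to examine the two alternatives of Lemma~\ref{degrees}.

Suppose that all $d_i$ equal $1$. By (B), $M(E)=\{0\}$ unless $\dim E=1$. By Lemma~\ref{klainbody}(iii), every $\Phi_z$ is $1$-homogeneous, so $\Phi\in\MAdd$. As $\Phi$ is non-degenerate, Theorems~\ref{main} and~\ref{plane} apply. Recalling that $\st(\Phi K)=0$, we obtain (ii).

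Suppose that $d_1=n$ and $d_2=\dots=d_n=0$. Put $L=M(\{0\})$ and $S=M(\R^n)$. By (B), we have $M(E)=\{0\}$ for $0<\dim E<n$, as well as $L\subset z_1^\perp$ and $S\subset\R y_1$. Since $0,y_2,\dots,y_n\in L$ and $0,y_1\in S$, these two bodies are as in (iii). Lemma~\ref{klainbody}(ii) gives
\begin{equation}\label{even}
\Phi K+\Phi(-K)=2L+2V_n(K)S .
\end{equation}
By Lemma~\ref{klainbody}(iii), $h(\Phi K,z)=h(L,z)$ for all $z\perp y_1$, and $h(\Phi K,\pm z_1)=V_n(K)\,h(S,\pm z_1)$. Therefore
\[
\Phi K\subset(L+\R y_1)\cap(z_1^\perp+V_n(K)S)=L+V_n(K)S .
\]
The same inclusion holds for $\Phi(-K)$. Comparing support functions in \eqref{even}, we conclude that $\Phi K=L+V_n(K)S$.
\end{proof}

\section{The difference body and the role of the hypotheses}\label{sec:last}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) In case (iii) of Theorem~\ref{val} we have $c_\Phi=C_\Phi>0$. In case (ii) we may assume $a+b=1$, so that $\Phi K\simeq gK'$ with $K'=aK+b(-K)$. The first inequality in \eqref{chain} is an equality for centrally symmetric $K$. Hence $c_\Phi=|\det g|$, and \eqref{chain} gives the bound for $C_\Phi/c_\Phi$. If $a=b$, simplices show that the bound is attained.

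Conversely, assume that it is attained. The quotient $V_n(K')/V_n(K)$ is continuous and affine invariant on $n$-dimensional bodies, so it has a maximizer $K$. For this $K$ the last two inequalities in \eqref{chain} are equalities. Thus $K'$ is centrally symmetric and $K$ is a simplex. The first fact means that $(a-b)(h(K,\cdot)-h(-K,\cdot))$ is linear, and the second then forces $a=b$.

(ii) Apply Theorem~\ref{main}. Since the image of a simplex is symmetric, $a=b$. Since all images are centred at the origin, $t=0$.
\end{proof}

\begin{remark}
Kotrbat\'y and Mouamine \cite{KM} have proved Godbersen's conjecture, which states that the mixed volume $V(K[j],-K[n-j])$ is at most $\binom njV_n(K)$. Equality holds for simplices. The optimal constants for the operators in Theorem~\ref{main}(iv) are therefore
\[
c_\Phi=|\det g|\,(a+b)^n,\qquad C_\Phi=|\det g|\sum_{j=0}^n\binom nj^2a^jb^{n-j}.
\]
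\end{remark}

\begin{example}[Continuity]
Fix $u\in\sfe$ and let $F(K,u)$ be the face of $K$ with outer normal $u$. The operator $K\mapsto K+F(K,u)$ is Minkowski additive, and a translate of the image of $K$ lies between $K$ and $2K$. So it satisfies (VC), and subtracting the Steiner point makes it translation invariant. It doubles the segments orthogonal to $u$ and preserves the length of all others. Hence it is not in our lists.
\end{example}

\begin{example}[Translation invariance]
Put $K_s=\{x\in K:x_1\ge s\}$ if this set is non-empty, and $K_s=\{0\}$ otherwise. Each map $K\mapsto K_s$ is a Minkowski valuation, and it is continuous at $K$ unless $s=h(K,e_1)$. So
\[
\Phi K=K+\int_0^1K_s\,ds
\]
is a continuous Minkowski valuation, and it satisfies (VC) with constants $1$ and $2^n$. We have $\Phi K=K$ for $K\subset\{x_1<0\}$ and $\Phi K=2K$ for $K\subset\{x_1>1\}$. Thus Theorem~\ref{val} fails without translation invariance, even up to translations of the images.
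\end{example}

\begin{example}[The volume bounds]
The valuation $K\mapsto DK+V_n(K)B^n$ satisfies condition (i) of Theorem~\ref{main}, so that condition cannot replace (UVC) in Theorem~\ref{val}. The lower bound alone is much less restrictive than the upper one: $K\mapsto DK+\Psi K$ satisfies it for every $\Psi\in\MVal$. Finally, in the plane (UVC) and non-degeneracy do not imply (VC). To see this, take $Z(v)=\rho(v)[-\vb,\vb]$ in Theorem~\ref{plane}(b), where $\rho\ge0$ is continuous and has a zero but is not identically zero.
\end{example}

\end{document}
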